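\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\btau{\overline{\tau}}
\def\ord{\operatorname{ord}}
\def\Gal{\operatorname{Gal}}
\def\({\left(}
\def\){\right)}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Frobenius Angles over a Fixed Finite Field]
{On the Linear Independence of Frobenius Angles of Hyperelliptic Curves over a Fixed Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


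\begin{abstract}
Let $\F_q$ be a fixed finite field of odd characteristic. O.~Ahmadi and I.~E.~Shparlinski have conjectured that the Frobenius angles of an ordinary curve with absolutely simple Jacobian are linearly independent modulo $1$. The conjecture is known to have exceptions. We prove that it holds for almost all hyperelliptic curves over $\F_q$ as the genus $g$ tends to infinity, even if ordinarity is dropped and the Jacobian is only assumed to be simple over $\F_q$. With no assumption on the Jacobian, we show that on average at least one third of the angles are linearly independent, and that for every $\varepsilon>0$ a positive proportion of the curves have at least $(1-\varepsilon)g$ independent angles. The proofs are based on the ramification of the Frobenius eigenvalues at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a curve of genus $g\ge 1$ over the finite field $\F_q$ (all our curves are smooth, projective and absolutely irreducible). There are real numbers $\vartheta_1,\ldots,\vartheta_g\in[0,1]$, the {\it Frobenius angles\/} of $\cC$, such that
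\begin{equation}
\label{eq:count}
\frac{q^k+1-\#\cC(\F_{q^k})}{2q^{k/2}}=\sum_{j=1}^g\cos(\pi k\vartheta_j),
\qquad k=1,2,\ldots\,.
\end{equation}
Thus the distribution of the number of points in the extensions of $\F_q$ is determined by the rational linear relations between $1,\vartheta_1,\ldots,\vartheta_g$. When there are none, the angles are called {\it linearly independent modulo $1$\/}. This property is the function field counterpart of the conjectured linear independence of the zeros of Dirichlet $L$-functions, see~\cite{Kow}.

For curves with independent angles, O.~Ahmadi and I.~E.~Shparlinski~\cite{AhSh} have found the distribution of the ratios~\eqref{eq:count}, with a power saving in the error term. They have also conjectured, see~\cite[Section~5]{AhSh}, that the angles are independent whenever $\cC$ is ordinary and its Jacobian is absolutely simple. This is true for $g\le 2$ by~\cite{AhSh} and for $g=3$ by a result of Yu.~G.~Zarhin~\cite{Zar}. However, T.~Dupuy, K.~Kedlaya, D.~Roe and C.~Vincent~\cite{DKRV} have found counterexamples of genus $4$ over $\F_3$ and $\F_5$. So the conjecture can only hold in a statistical sense.

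When $g$ is fixed and $q\to\infty$, the statistical problem is well understood. N.~Chavdarov~\cite{Chav} has shown that in a family with large monodromy most Jacobians are absolutely simple, and E.~Kowalski~\cite{Kow} has shown that most curves have independent angles. For natural one-parameter families of hyperelliptic curves, the proportion of exceptions is bounded in~\cite{Kow} by $c(g)q^{-1/(4g^2+2g+4)}\log q$.

The closer analogue of the number field situation is the opposite one, in which $q$ is fixed and $g\to\infty$. Here the above methods give nothing. Even the absence of the single relation $\vartheta_j=0$ for almost all hyperelliptic curves has been established only very recently, by P.~Koymans, C.~Pagano and M.~Shusterman~\cite{KPS} for $q\equiv 1\pmod 8$ and models of odd degree, and by J.~Shen~\cite{Shen} for all odd $q$.

Here we fix an odd $q$ and consider all relations at once. We prove that the conjecture of Ahmadi and Shparlinski holds for almost all hyperelliptic curves over $\F_q$: the proportion of curves of genus $g$ with a simple Jacobian and dependent angles tends to zero as $g\to\infty$. Hence, in this family, the linear independence conjecture follows from the expected irreducibility of the numerator of the zeta-function. We do not prove this irreducibility. Without it, we show that on average at least one third of the angles are independent, and that for a positive proportion of the curves all but $\varepsilon g$ of them are. We are not aware of any earlier lower bound of order $g$ in this setting.

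As in~\cite{DKZB,Kow}, we view the relations as a module over the Galois group of the Frobenius eigenvalues, an approach which goes back to K.~Girstmair~\cite{Gir}. As in~\cite{KPS,Shen}, we work at the prime $2$. Our new ingredient is a description of the action of the inertia group at $2$ on all but $g^{o(1)}$ of the eigenvalues, which we extract from the zeta-function modulo $4$.

Throughout, $q$ is a fixed odd prime power. The constants implied by the symbols `$O$', `$\ll$' and `$\gg$', and the rate of decay in $o(1)$, may depend on $q$. The letters $\ell$ and $\rho$ denote prime numbers.

\section{Main Results}

\subsection{Frobenius Angles and the Angle Rank}

Let $\cH_n$ be the set of monic squarefree polynomials of degree $n$ in $\F_q[x]$, with the uniform probability measure. A property holds for {\it almost all\/} $f\in\cH_n$ if its probability tends to $1$ as $n\to\infty$.

For $f\in\cH_n$, let $\cC_f$ be the curve with affine equation $y^2=f(x)$, and let $J_f$ be its Jacobian. The genus is $g=\lfloor (n-1)/2\rfloor$. Every hyperelliptic curve over $\F_q$ is some $\cC_f$ or its quadratic twist, and twisting does not affect any of the properties considered below.

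The numerator of the zeta-function of $\cC_f$ is
$$
P_f(T)=\prod_{j=1}^g(1-\tau_jT)(1-\btau_jT),
\qquad \tau_j=q^{1/2}e^{\pi i\vartheta_j},\quad \btau_j=q/\tau_j,
$$
and the numbers $\tau_j,\btau_j$ are the {\it Frobenius eigenvalues\/}. The {\it angle rank\/} $\delta(f)$ is the dimension of the $\Q$-span of $\vartheta_1,\ldots,\vartheta_g$ in $\R/\Q$. In other words, it is the largest number of angles which are linearly independent modulo $1$.

We always write the factorisation of $f$ into monic irreducible polynomials as
$$
f=p_1\cdots p_s,\qquad d_i=\deg p_i=2^{v_i}m_i,\quad m_i\ \text{odd}.
$$

\subsection{Lower Bounds on the Angle Rank}

Our first result needs no assumption on the Jacobian.

\begin{theorem}
\label{thm:Rank}
For almost all $f\in\cH_n$ we have
$$
\delta(f)\ge g-\frac12\sum_{i=1}^s m_i-\exp\(3(\log\log n)^3\).
$$
\end{theorem}

\begin{cor}
\label{cor:Rank}
As $n\to\infty$, the following hold.
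\begin{itemize}
\item[(i)] The average of $\delta(f)$ over $f\in\cH_n$ is at least $(1/3+o(1))g$.
\item[(ii)] For any fixed $\varepsilon\in(0,1)$ and all sufficiently large $n$, the proportion of $f\in\cH_n$ with $\delta(f)\ge(1-\varepsilon)g$ is $\gg\varepsilon^2$.
\item[(iii)] If $\varepsilon_n\to0$, then $\delta(f)>\varepsilon_n g$ for almost all $f\in\cH_n$.
\end{itemize}
\end{cor}

\subsection{Linear Independence of Frobenius Angles}

For simple Jacobians we rule out all relations.

\begin{theorem}
\label{thm:LinIndep}
Almost all $f\in\cH_n$ have the following property. If $J_f$ is simple over $\F_q$, then the Frobenius angles $\vartheta_1,\ldots,\vartheta_g$ of $\cC_f$ are linearly independent modulo $1$, and $J_f$ is absolutely simple.
\end{theorem}

In particular, the asymptotic formula of~\cite[Theorem~1]{AhSh} applies to every curve $\cC_f$, $f\in\cH_n$, with a simple Jacobian, apart from $o(q^n)$ exceptions.

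\section{Proof of Theorem~\ref{thm:Rank}}

\subsection{Preparation}

We assume that $n$ is large and put
$$
L=\log n,\qquad Y=L^3,\qquad M=\exp\((\log L)^3\).
$$
For odd $m$, let $\ord_m2$ be the multiplicative order of $2$ modulo $m$.

Fix an embedding $\overline\Q\subseteq\overline\Q_2$, and let $\nu$ be the valuation with $\nu(2)=1$. Let $\K$ be the maximal unramified extension of $\Q_2$, and let $I=\Gal(\overline\Q_2/\K)$ be the inertia group.

Let $\Omega$ be the set of Frobenius eigenvalues of $\cC_f$. They are $2$-adic units. For $\zeta\in\overline\F_2^{\,*}$ we define $\Omega_\zeta$ as the set of $\tau\in\Omega$ for which $\tau^{-1}$ has residue $\zeta$. The group $I$ preserves $\Omega_\zeta$, a lift of the Frobenius automorphism at $2$ maps it onto $\Omega_{\zeta^2}$, and $\tau\mapsto\btau$ maps it onto $\Omega_{\zeta^{-1}}$.

Let $V$ be the $\Q$-vector space with generators $e_\tau$, $\tau\in\Omega$, and relations $e_{\btau}=-e_\tau$. The linear map
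$$
\Theta:V\to\overline\Q^{\,*}\otimes_\Z\Q,\qquad e_\tau\mapsto\tau/\btau,
$$
commutes with the action of $\Gal(\overline\Q/\Q)$. Since $\tau_j/\btau_j=e^{2\pi i\vartheta_j}$, we have
\begin{equation}
\label{eq:delta}
\delta(f)=\dim\Theta(V).
\end{equation}
Let $V_\zeta$ be the span of $e_\tau$, $\tau\in\Omega_\zeta$. Then $V_\zeta=V_{\zeta^{-1}}$, and $V$ is the direct sum of these spaces over the sets $\{\zeta,\zeta^{-1}\}$. For $\zeta\ne1$ we have $\zeta\ne\zeta^{-1}$, so $V_\zeta$ is the permutation representation of $I$ on $\Omega_\zeta$.

\subsection{Background on the Degrees of Irreducible Factors}

For a set $\cD$ of integers in $[1,n]$ we put
$$
\lambda(\cD)=\sum_{d\in\cD}\frac1d\mand X(\cD)=\#\{i~:~d_i\in\cD\}.
$$

\begin{lemma}
\label{lem:Moments}
Fix $k\ge1$. The expected number of $k$-tuples of distinct indices $(i_1,\ldots,i_k)$ with $d_{i_j}\in\cD_j$, $j=1,\ldots,k$, is at most $2\lambda(\cD_1)\cdots\lambda(\cD_k)$. If all the sets $\cD_j$ lie in $[z,n/(k+1)]$, where $z\to\infty$, then it is $(1+o(1))\lambda(\cD_1)\cdots\lambda(\cD_k)$.
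\end{lemma}

\begin{proof}
We have $\#\cH_r=q^r-q^{r-1}$ for $r\ge2$. The number of monic irreducible polynomials of degree $d$ is at most $q^d/d$ and is asymptotic to it, see~\cite[Chapter~2]{Ros}. Let $A$ be a product of $k$ distinct monic irreducible polynomials. The multiples of $A$ in $\cH_n$ correspond to the elements of $\cH_{n-\deg A}$ coprime to $A$. Hence $A\mid f$ with probability at most $2q^{-\deg A}$. If $\deg A\le n-2$, this probability is at most $q^{-\deg A}$, and it is $q^{-\deg A}(1+O(kq^{-z}))$ when the factors of $A$ have degree at least $z$. It remains to sum over $A$.
\end{proof}

By the Chebyshev inequality, for a nonempty set $\cD\subseteq[z,n/3]$ with $z\to\infty$ we obtain
\begin{equation}
\label{eq:Cheb}
\Pr\(X(\cD)\le\lambda(\cD)/2\)\ll\lambda(\cD)^{-1}+o(1).
\end{equation}

\begin{lemma}
\label{lem:Degrees}
Almost all $f\in\cH_n$ satisfy the following conditions:
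\begin{itemize}
\item[(A1)] $2^{v_1}+\ldots+2^{v_s}<Y$;
\item[(A2)] if an odd integer $m>M$ divides $d_i$, then $\ord_m2>2Y$ and $m\nmid d_j$ for all $j\ne i$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Moments}, the sum in~(A1) has expectation $O(L^2)$, so~(A1) holds for almost all $f$. The probability that some $m>M$ divides $d_i$ and $d_j$ with $i\ne j$ is $O\(\sum_{m>M}L^2/m^2\)=o(1)$.

Let $\eta=1/\log Y$ and $1\le e\le2Y$. Since $2^e-1$ has at most $2Y$ prime factors,
$$
\sum_{\substack{m\mid 2^e-1\\ m>M}}\frac1m
\le M^{-\eta}\prod_{\ell\mid2^e-1}\(1-\ell^{\eta-1}\)^{-1}
\le M^{-\eta}\exp\Bigl(O\Bigl(\sum_{k\le2Y}k^{\eta-1}\Bigr)\Bigr),
$$
which is at most $L^{O(1)}\exp(-(\log L)^2/3)$. A given $m$ divides some $d_i$ with probability $O(L/m)$. Summing over $m$ and $e$, we obtain~(A2) for almost all $f$.
\end{proof}

\subsection{The Zeta-Function Modulo $4$}

For coprime $A,B\in\F_q[x]$ with $B$ monic, we write the quadratic residue symbol as $(A/B)=(-1)^{[A/B]}$, where $[A/B]\in\F_2$. If $A$ is also monic, the reciprocity law, see~\cite[Chapter~3]{Ros}, reads
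\begin{equation}
\label{eq:Recip}
[A/B]=[B/A]+\frac{q-1}{2}\deg A\deg B.
\end{equation}
Let $p$ be irreducible of even degree $d$, with a root $\alpha$. For $0<k<d$ we define $s_k(p)\in\F_2$ to be $0$ if $\alpha^{q^k}-\alpha$ is a square in $\F_{q^d}$, and $1$ otherwise. These symbols are analogues of the spins of prime ideals studied in~\cite{FIMR}. Since $-1$ is a square in $\F_{q^d}$, we have
\begin{equation}
\label{eq:Sym}
s_k(p)=s_{d-k}(p).
\end{equation}

The next congruence is well known modulo $2$, see~\cite[Proposition~2.4]{CDFKSW}.

\begin{lemma}
\label{lem:Mod4}
There are polynomials $B_i(T)=\sum_{k=1}^{d_i}s_{i,k}T^k$ with $s_{i,k}\in\{0,1\}$ such that
$$
(1-qT)(1-T)^{n-1-2g}P_f(T)\equiv
\prod_{i=1}^s\(1-T^{d_i}\)\Bigl(1+2\sum_{i=1}^s\frac{B_i(T)}{1-T^{d_i}}\Bigr)\pmod 4,
$$
and $s_{i,k}=s_k(p_i)$ whenever $d_i$ is even and $0<k<d_i$.
\end{lemma}

\begin{proof}
With $\pi$ running through the monic irreducible polynomials, we have
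$$
(1-T)^{n-1-2g}P_f(T)=\prod_{\pi\nmid f}\(1-(f/\pi)T^{\deg\pi}\)^{-1},
$$
see~\cite[Chapter~17]{Ros}. The same product without the symbols equals $(1-qT)^{-1}\prod_i(1-T^{d_i})$. Put $U_d=T^d/(1-T^d)$. Since
$$
(1+T^d)^{-1}\equiv(1-T^d)^{-1}(1+2U_d)\pmod 4,
$$
the quotient of the two products is congruent to $1+2S$, where, in $\F_2[[T]]$,
$$
S=\sum_{\pi\nmid f}[f/\pi]U_{\deg\pi}
=\sum_{i=1}^s\Bigl(\sum_{\pi\ne p_i}[p_i/\pi]U_{\deg\pi}+[(f/p_i)/p_i]U_{d_i}\Bigr).
$$
Fix $i$ and a root $\alpha$ of $p_i$. The coefficient of $T^k$ in the inner sum over $\pi$ is $[p_i/F_k]$, where $F_k$ is the product of all $\pi\ne p_i$ with $\deg\pi\mid k$. If $d_i\nmid k$, then $F_k=x^{q^k}-x$ and $F_k(\alpha)=\alpha^{q^k}-\alpha$. If $d_i\mid k$, then $F_k=(x^{q^k}-x)/p_i$ and $F_k(\alpha)=-1/p_i'(\alpha)$. By~\eqref{eq:Recip}, this coefficient depends only on $k$ modulo $d_i$, and it equals $s_k(p_i)$ if $d_i$ is even and $0<k<d_i$. The remaining multiple of $U_{d_i}$ only affects $s_{i,d_i}$.
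\end{proof}

In the rest of this section we assume~(A1) and~(A2). Reducing Lemma~\ref{lem:Mod4} modulo $2$, we see that the number $N_\zeta$ of eigenvalues in $\Omega_\zeta$, counted with multiplicity, satisfies
\begin{equation}
\label{eq:Nzeta}
N_\zeta=\sum_{i\,:\,\zeta^{m_i}=1}2^{v_i}\quad\text{for }\zeta\ne1,
\qquad N_\zeta<Y\quad\text{for all }\zeta.
\end{equation}
We call $\zeta$ {\it large\/} if its order exceeds $M$ and $N_\zeta>0$. Then
\begin{equation}
\label{eq:Small}
\sum_{\zeta\ \text{not large}}N_\zeta\le M^2Y\le M^3.
\end{equation}
By~(A2), a large $\zeta$ satisfies $\zeta^{m_i}=1$ for exactly one $i$, and we say that $\zeta$ {\it belongs to\/} $p_i$. We then have $N_\zeta=2^{v_i}$, and the field
$$
k_\zeta=\F_2(\zeta+\zeta^{-1})
$$
has degree greater than $Y$ over $\F_2$.

We call a large $\zeta$ {\it ramified\/} if $N_\zeta\ge2$. If such a $\zeta$ belongs to $p_i$ and $d=d_i$, we put
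$$
a_\zeta=B_i(\zeta)\mand b_\zeta=\zeta B_i'(\zeta)+d/2.
$$
From~\eqref{eq:Sym} and $\zeta^{d/2}=1$ we obtain
\begin{equation}
\label{eq:ab}
(a_\zeta,b_\zeta)=\sum_{0<k<d/2}s_k(p_i)\(\zeta^k+\zeta^{-k}\)(1,k)+\epsilon_i,
\end{equation}
where $\epsilon_i\in\F_2^2$ does not depend on $\zeta$. In particular, $a_\zeta$ and $b_\zeta$ lie in $k_\zeta$ and do not change when $\zeta$ is replaced by $\zeta^{-1}$. When $a_\zeta\ne0$ we define
$$
c_\zeta=b_\zeta^{N_\zeta}/a_\zeta^{N_\zeta-1}.
$$

\subsection{Ramification of Frobenius Eigenvalues}

\begin{lemma}
\label{lem:Local}
Let $\zeta$ be ramified, with $a_\zeta\ne0$ and $b_\zeta\notin\{0,1\}$. Then:
\begin{itemize}
\item[(i)] the eigenvalues in $\Omega_\zeta$ are simple, and $V_\zeta$ is the direct sum of the trivial representation of $I$ and a nontrivial absolutely irreducible representation $\psi_\zeta$ of dimension $N_\zeta-1$;
\item[(ii)] the isomorphism class of $\psi_\zeta$ determines $c_\zeta$;
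\item[(iii)] the map $\Theta$ is injective on $\psi_\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ belong to $p_i$, and write $N,a,b$ for $N_\zeta,a_\zeta,b_\zeta$. Lift $\zeta$ to a root of unity $\widetilde\zeta$ of odd order, put $\cO=\Z_2[\widetilde\zeta]$, and substitute $T=\widetilde\zeta(1+t)$. The polynomials $1-T$, $1-qT$ and $1-T^{d_j}$, $j\ne i$, are units in $\cO[[t]]$. So, by Lemma~\ref{lem:Mod4}, $P_f$ is a unit multiple of a power series
$$
G(t)\equiv1-(1+t)^{d_i}+2B_i\bigl(\widetilde\zeta(1+t)\bigr)\pmod 4.
$$
The first two coefficients of $G$ are $2a$ and $2b$ modulo $4$, and $G\equiv t^N+O(t^{2N})\pmod 2$. The Weierstrass preparation theorem gives $G=uW$, where $u\equiv1+O(t^N)\pmod 2$ is a unit and
$$
W(t)=t^N+2\(w_0+w_1t+\ldots+w_{N-1}t^{N-1}\)\in\cO[t].
$$
Comparing coefficients, we see that $w_0$ and $w_1$ have residues $a$ and $b$. The set $\Omega_\zeta$ consists of the numbers $\widetilde\zeta^{-1}(1+t)^{-1}$ with $W(t)=0$.

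The polynomial $W$ is Eisenstein. Each root $t$ has $\nu(t)=1/N$, and $t^N/2$ has residue $a$. The other roots are the numbers $t+z$, where $z$ is a root of
\begin{equation}
\label{eq:Diff}
W(t+Z)/Z=Z^{N-1}+2ZH(Z)+W'(t).
\end{equation}
Here $H$ has integral coefficients, since $N$ is a power of $2$, and $W'(t)/2$ has residue $b$. Hence $\nu(z)=1/(N-1)$, and $z^{N-1}/2$ has residue $b$.

It follows that the field $E=\K(t,z)$ has degree $N(N-1)$ over $\K$. So $I$ acts doubly transitively on $\Omega_\zeta$. This proves~(i), with $\psi_\zeta$ spanned by the vectors $e_\tau-e_\sigma$, where $\tau,\sigma\in\Omega_\zeta$.

If we substitute $Z=zX$ in~\eqref{eq:Diff} and divide by $z^{N-1}$, we obtain a polynomial with the separable reduction $X^{N-1}+1$. By Hensel's lemma, $E$ is the splitting field of $W$ over $\K$. Thus $E$ is the fixed field of the kernel of $\psi_\zeta$.

Let $\varpi$ be any uniformiser of $E$, and let $\gamma\ne1$ be any element of the wild inertia subgroup of $\Gal(E/\K)$. As $[E:\K(t)]$ is odd, $\gamma t=t+z'$ for some root $z'$ of~\eqref{eq:Diff}. Thus $\nu(\gamma t/t-1)=\nu(\varpi)$, and
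$$
\frac{(\gamma t/t-1)^{N(N-1)}}{2}=\frac{(z'^{\,N-1}/2)^N}{(t^N/2)^{N-1}}
$$
has residue $c_\zeta$. Now $t$ is a unit multiple of $\varpi^{N-1}$, the exponent $N-1$ is odd, and $\gamma$ acts trivially on the integers of $E$ modulo $\varpi^2$. Therefore $\gamma t/t\equiv\gamma\varpi/\varpi\pmod{\varpi^2}$. So $c_\zeta$ is the residue of $(\gamma\varpi/\varpi-1)^{[E:\K]}/2$. This expression refers only to $E$, which proves~(ii).

Finally, two distinct elements of $\Omega_\zeta$ have a ratio of the form $\omega=1+z/(1+t)$. If $\omega$ is a root of unity, then its order is a power of $2$, and so is $1/\nu(\omega-1)=N-1$. This forces $N=2$, $\omega=-1$ and $b=1$, which is excluded. Hence $\Theta$ does not vanish on $\psi_\zeta$, and~(iii) follows from irreducibility.
\end{proof}

\subsection{Distribution of the Symbols $s_k$}

The Weil bound controls the symbols $s_k(p)$ only when $k$ is not too close to $d/2$. We deal with the other symbols by passing to a quotient space.

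\begin{lemma}
\label{lem:Spin}
Let $d$ be even and $r\in\{1,2\}$. Let $\zeta_1,\ldots,\zeta_r\in\overline\F_2\setminus\{1\}$ be $d$th roots of unity for which the elements $\zeta_j+\zeta_j^{-1}$ are not conjugate over $\F_2$. Let $\cL=k_{\zeta_1}^2\oplus\ldots\oplus k_{\zeta_r}^2$, let $D=\dim_{\F_2}\cL$, and put
$$
\mathbf w_k=\bigl((\zeta_j^k+\zeta_j^{-k})(1,k)\bigr)_{j=1}^r\in\cL.
$$
If $\Sigma\subseteq\cL$ and $\#\Sigma\ll2^{3D/4}$, then for a uniformly chosen monic irreducible polynomial $p$ of degree $d$ we have
$$
\Pr\Bigl(\sum_{0<k<d/2}s_k(p)\mathbf w_k\in\Sigma\Bigr)\ll2^{-D/200}.
$$
\end{lemma}

\begin{proof}
We first show that the vectors $\mathbf w_k$, $0<k<d/2$, span $\cL$. Their span contains $\mathbf w_k$ for all $k\in\Z$, because $\mathbf w_{-k}=\mathbf w_{k+d}=\mathbf w_k$ and $\mathbf w_0=\mathbf w_{d/2}=0$. Put $u_k=(\zeta_j^k+\zeta_j^{-k})_j\in\prod_jk_{\zeta_j}$. The element $u_1$ is a unit and generates this algebra, and $u_1u_k=u_{k+1}+u_{k-1}$. So the $u_k$ span the algebra. If $m$ is the odd part of $d$, then $\mathbf w_k$ and $\mathbf w_{k+m}$ are $(u_k,0)$ and $(u_k,u_k)$ in some order. The claim follows. In particular, $D<d/2$.

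Let $\mathbf x$ be the random vector in the statement. Put $h=\lfloor0.245D\rfloor$ and $k_0=d/2-1-h$, and let $\cL_0$ be the span of the $h$ vectors $\mathbf w_k$ with $k_0<k<d/2$.

Let $\varphi\ne0$ be a linear form on $\cL/\cL_0$. Then $\varphi(\mathbf x)=\sum_{k\in\cK}s_k(p)$ for a nonempty set $\cK\subseteq[1,k_0]$. Hence
$$
(-1)^{\varphi(\mathbf x)}=\chi(F(\alpha)),\qquad F(x)=\prod_{k\in\cK}\bigl(x^{q^k}-x\bigr),
$$
where $\chi$ is the quadratic character of $\F_{q^d}$ and $\alpha$ is a root of $p$. We have $\deg F\le2q^{k_0}$. Also $F$ is not a square, since any element of degree $\max\cK$ over $\F_q$ is a simple root. By the Weil bound, see~\cite[Theorem~5.41]{LiNi}, the sum of $\chi(F(\alpha))$ over all $\alpha\in\F_{q^d}$ is $O(q^{k_0+d/2})$. Only $O(q^{d/2})$ of these $\alpha$ have degree less than $d$. So the expectation of $(-1)^{\varphi(\mathbf x)}$ is $O(q^{-h})=O(3^{-h})$.

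We now expand the characteristic function of the image of $\Sigma$ in $\cL/\cL_0$ in characters. Its mean value is at most $2^{h-D}\#\Sigma$. By the Cauchy inequality and the Parseval identity, the absolute values of its Fourier coefficients sum to at most $(\#\Sigma)^{1/2}$. Therefore
$$
\Pr(\mathbf x\in\Sigma)\ll2^{h-D/4}+3^{-h}2^{3D/8}\ll2^{-D/200},
$$
since $0.245\log_23>0.388$.
\end{proof}

\begin{lemma}
\label{lem:Generic}
Almost all $f\in\cH_n$ satisfy the following conditions for all ramified $\zeta$ and $\xi$:
\begin{itemize}
\item[(B1)] $a_\zeta\ne0$, $b_\zeta\notin\{0,1\}$ and $\F_2(c_\zeta)=k_\zeta$;
\item[(B2)] $c_\zeta\ne c_\xi$ unless $\xi=\zeta^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We condition on the degrees $d_1,\ldots,d_s$, subject to~(A1) and~(A2). This fixes the set of ramified $\zeta$, which has at most $n$ elements. If $\zeta$ belongs to $p_i$, then no other factor has degree $d_i$. So $p_i$ is uniformly distributed and independent of the other factors.

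We apply Lemma~\ref{lem:Spin} to~\eqref{eq:ab}, always with $D>2Y$. To allow for the vector $\epsilon_i$, which may depend on all the factors of $f$, we replace each set $\Sigma$ by the union of four of its translates. Note that $b_\zeta$ is determined by $a_\zeta$ and $c_\zeta$, because $N_\zeta$ is a power of $2$.

Let $Q=\#k_\zeta$. The proper subfields of $k_\zeta$ contain $O(Q^{1/2})$ elements in total. So~(B1) fails for $O(Q^{3/2})$ of the $Q^2$ possible pairs $(a_\zeta,b_\zeta)$, and hence with probability $O(2^{-Y/100})$.

Now consider the event that~(B1) holds and $c_\zeta=c_\xi$, where $\xi\ne\zeta^{\pm1}$. It requires $k_\zeta=k_\xi$. We distinguish three cases.
\begin{itemize}
\item Suppose $\xi=\zeta^{\pm2^k}$ for some $k$. Then $c_\xi=c_\zeta^{2^k}$. As $c_\zeta$ generates $k_\zeta$, the equality $c_\zeta=c_\xi$ gives $\xi+\xi^{-1}=\zeta+\zeta^{-1}$, which is impossible.
\item Suppose $\zeta$ and $\xi$ belong to the same factor and are not related in this way. Then Lemma~\ref{lem:Spin} applies with $r=2$, and $c_\zeta=c_\xi$ holds for at most $Q^3$ of the $Q^4$ quadruples.
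\item Suppose $\zeta$ belongs to $p_i$ and $\xi$ does not. We condition on all the factors except $p_i$. This leaves at most four values of $c_\xi$, and so $O(Q)$ values of $(a_\zeta,b_\zeta)$. Then Lemma~\ref{lem:Spin} applies with $r=1$.
\end{itemize}
Thus the total probability of failure is $O(n^22^{-Y/100})=o(1)$.
\end{proof}

\subsection{Concluding the Proof}

Let $f$ satisfy (A1), (A2), (B1) and~(B2). Choose one $\zeta$ from each pair $\{\zeta,\zeta^{-1}\}$ of ramified elements. By Lemma~\ref{lem:Local}, the spaces $\Theta(\psi_\zeta)$ are pairwise non-isomorphic irreducible representations of $I$, of dimensions $N_\zeta-1$. So their sum is direct. There are at most $m_1+\ldots+m_s$ large $\zeta$. Hence~\eqref{eq:delta} and~\eqref{eq:Small} give
$$
\delta(f)\ge\frac12\sum_{\zeta\ \text{large}}(N_\zeta-1)
\ge\frac12\Bigl(2g-M^3-\sum_{i=1}^sm_i\Bigr),
$$
which proves Theorem~\ref{thm:Rank}.

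We now deduce Corollary~\ref{cor:Rank}. By the proof of Lemma~\ref{lem:Moments}, the expected number of factors of degree $d$ is at most $1/d$ for $d\le n-2$, and at most $2/d$ otherwise. So the expectation of $m_1+\ldots+m_s$ is at most
$$
\sum_{v\ge0}2^{-v}\(\frac{n}{2^{v+1}}+O(1)\)+O(1)=\frac{2n}{3}+O(1).
$$
Since $n=2g+O(1)$, this gives~(i).

For~(ii), choose $v$ with $4/\varepsilon\le2^v<8/\varepsilon$. For $n/2<d\le n-2$, the polynomial $f$ has a factor of degree $d$ with probability $(1+o(1))/d$, and these events are disjoint. So, with probability $\gg\varepsilon^2$, it has a factor whose degree exceeds $(1-\varepsilon/4)n$ and is divisible by $2^v$. In this case $m_1+\ldots+m_s\le\varepsilon n/2$, and Theorem~\ref{thm:Rank} applies.

For~(iii), fix a small $c>0$. By~\eqref{eq:Cheb}, apart from an event of probability $O(1/\log(1/c))+o(1)$, some $d_i\in[cn,n/3]$ is even. Then $m_1+\ldots+m_s\le n-cn/2$, and the bound of Theorem~\ref{thm:Rank} exceeds $cg/3$. It remains to let $c\to0$.

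\section{Proof of Theorem~\ref{thm:LinIndep}}

We need two more properties of a typical $f$. The first supplies elements of the Galois group whose supports have coprime sizes. The second supplies an eigenvalue $\tau$ which is mapped to $\btau$ by an element of $I$.

\subsection{Multiplicative Orders of $2$}

For an odd prime $\rho$ we put
$$
n_\rho=\frac12\sum_{i=1}^s2^{v_i}\sum_{\substack{m\mid m_i\\ \rho\,\mid\,\ord_m2}}\phi(m),
$$
where $\phi$ is the Euler function. This is an integer.

\begin{lemma}
\label{lem:gcd}
For almost all $f\in\cH_n$, some $d_i$ is odd, and the integers $n_\rho$ with $\rho>M^3$ have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Put $y=M^3$ and $z=\exp(L^{1/2})$. Let $\cP$ be the set of primes in $[z,n/3]$, so that $\lambda(\cP)=(1/2+o(1))\log L$. By~\eqref{eq:Cheb}, almost all $f$ have $X(\cP)>\lambda(\cP)/2$. In particular, some $d_i$ is odd.

Let $\cP_0$ be the set of $d\in\cP$ for which $\ord_d2$ has no prime factor greater than $y$. At most $z^{2/3}$ primes $d$ have $\ord_d2\le z^{1/3}$. Any other $d\in\cP_0$ is congruent to $1$ modulo an integer $e>z^{1/3}$ with no prime factor greater than $y$. So, with $\eta=1/\log y$,
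$$
\lambda(\cP_0)\ll z^{-1/3}+Lz^{-\eta/3}\prod_{\ell\le y}\(1-\ell^{\eta-1}\)^{-1}
\ll z^{-1/3}+Lz^{-\eta/3}(\log y)^{O(1)}=o(1).
$$
Thus $X(\cP_0)=0$ for almost all $f$.

For each $d\in\cP\setminus\cP_0$, fix a prime $\rho(d)>y$ dividing $\ord_d2$. If $\rho\mid\phi(d')$, then $d'$ is divisible by $\rho$ or by $k\rho+1$ for some $k\ge1$. The sum of the reciprocals of such $d'\le n$ is $O(L^2/\rho)$. By Lemma~\ref{lem:Moments}, the probability that $d_i\in\cP\setminus\cP_0$ and $\rho(d_i)\mid\phi(d_j)$ for some $i\ne j$ is $O(L^3/y)=o(1)$. Hence, for almost all $f$,
$$
n_{\rho(d_i)}=(d_i-1)/2\qquad\text{whenever }d_i\in\cP.
$$

It remains to show that these numbers have no common prime factor $\ell$. Fix $K$. For each $\ell\le K$, the sum of the reciprocals of the primes $d\in\cP$ with $d\not\equiv1\pmod{2\ell}$ tends to infinity. So, by~\eqref{eq:Cheb}, a common factor $\ell\le K$ occurs with probability $o(1)$.

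By the Brun--Titchmarsh inequality, the sum of the reciprocals of the primes $d\le n$ with $d\equiv1\pmod\ell$ is $O(\ell^{-1}\log L)$, uniformly in $\ell$. So the expected number of pairs $i\ne j$ with $d_i,d_j\in\cP$ and $d_i\equiv d_j\equiv1\pmod\ell$ for some $\ell>K$ is $O(K^{-1}(\log L)^2)$. If there is a common factor $\ell>K$ and $X(\cP)>\lambda(\cP)/2$, then there are $\gg(\log L)^2$ such pairs. This has probability $O(1/K)$. As $K$ is arbitrary, the result follows.
\end{proof}

\subsection{R\'edei Matrices}

For $v\ge1$, let $\cS_v=\{i~:~v_i\ge v\}$. Let $R_v=(r_{ij})_{i,j\in\cS_v}$ be the matrix over $\F_2$ with entries
$$
r_{ij}=[p_i/p_j]\quad\text{for }i\ne j,\qquad r_{jj}=[(f/p_j)/p_j].
$$
It is symmetric by~\eqref{eq:Recip}. These are principal submatrices of the classical R\'edei matrix of $f$, and matrices of this type are also the starting point of~\cite{KPS,Shen}. We use them to locate a vertex of a Newton polygon.

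Let $\Phi$ be the Frobenius endomorphism of $J_f$, and let $e_2$ be the Weil pairing on $J_f[2]$. We recall two standard facts.

First, let $\cB$ be the set of roots of $f$, together with $\infty$ if $n$ is odd. Then $J_f[2]$ is the group of subsets of $\cB$ of even size, taken modulo complements, and $e_2(A,A')=(-1)^{\#(A\cap A')}$, see~\cite[Chapter~IIIa]{Mum}.

Second, let $D$ and $D'$ be $\F_q$-rational divisors of degree zero with disjoint supports. Suppose that $2D'$ is the divisor of a function $h\in\F_q(\cC_f)$, and let $Q\in J_f(\overline\F_q)$ satisfy $2Q=[D]$. Then
\begin{equation}
\label{eq:Tate}
e_2\(\Phi Q-Q,[D']\)=h(D)^{(q-1)/2}.
\end{equation}
This is the equality of the Tate and Frey--R\"uck pairings, see~\cite{Sch}.

\begin{lemma}
\label{lem:Redei}
Suppose that some $d_i$ is odd. Suppose also that, for some $v\ge1$, the number $\#\cS_v$ is odd and $\det R_v\ne0$. Then there are $\tau\in\Omega_1$ and $\gamma\in I$ with $\gamma\tau=\btau$.
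\end{lemma}

\begin{proof}
As $\#\cB$ is even, $\Phi$ has at least two orbits $O$ and $O'$ of odd size on $\cB$. We take $O'=\{\infty\}$ if $n$ is odd. The other orbits are the sets of roots of $p_i$, $i\in\cI$, where the index set $\cI$ contains $\cS_1$. Put $t=\Phi-1$ and $N_i=2^{v_i}$.

The part of $\F_2^{\cB}$ on which $t$ is nilpotent is the direct sum of the modules $\F_2[t]/(t^{N_i})$, $i\in\cI$, and of the two lines spanned by $O$ and $O'$. Taking complements removes $O'$, and the parity condition determines the coefficient of $O$. So the corresponding part of $J_f[2]$ is
$$
\bigoplus_{i\in\cI}\(\F_2[t]/(t^{N_i})\)x_i,
$$
where $x_i$ is the union of $O$ and one orbit of $\Phi^{N_i}$ on the roots of $p_i$. For $j\in\cS_1$, the point $D_j=t^{N_j-1}x_j$ is the set of all roots of $p_j$. We have $e_2(t^kx_i,D_j)=-1$ exactly when $k=0$ and $i=j$.

Let $\cT$ be the direct summand of the $2$-adic Tate module of $J_f$ on which $t$ is topologically nilpotent, and lift the $x_i$ to $\cT$. The elements $t^kx_i$, $0\le k<N_i$, form a $\Z_2$-basis of $\cT$, and
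$$
t^{N_i}x_i=2\sum_{j\in\cI}C_{ij}(t)x_j,\qquad C_{ij}\in\Z_2[t],\quad\deg C_{ij}<N_j.
$$
The characteristic polynomial of $t$ on $\cT$ is therefore
$$
\Delta(X)=\det\(\operatorname{diag}(X^{N_i})-2C(X)\).
$$
Its roots are the numbers $\tau-1$, $\tau\in\Omega_1$.

We claim that $C_{ij}(0)\equiv r_{ij}\pmod 2$ for $i,j\in\cS_1$. The image $Q$ of $t^{N_i-1}x_i$ in $J_f[4]$ satisfies
$$
2Q=D_i\mand e_2(\Phi Q-Q,D_j)=(-1)^{C_{ij}(0)}.
$$
Take $h=p_j(x)/u(x)^2$, where $u\in\F_q(x)$ has no zero or pole at the roots of $f$ and is chosen so that $h=1$ at infinity. The divisor of $h$ is twice a rational divisor in the class $D_j$. Put $A=p_i$ if $i\ne j$, and $A=f/p_j$ if $i=j$. The class $D_i$ contains a divisor $D$ which is the sum of the points $(\alpha,0)$ with $A(\alpha)=0$ and a rational divisor supported at infinity. Up to a square in $\F_q^*$, the value $h(D)$ is the product of $p_j(\alpha)$ over these $\alpha$. So the right-hand side of~\eqref{eq:Tate} is $(p_j/A)=(A/p_j)$, which proves the claim.

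Choose $\mu$ with $2^{-v}<\mu<2^{1-v}$, and give the monomial $cX^k$ the weight $\nu(c)+k\mu$. Consider the matrix defining $\Delta$. In a row $i\notin\cS_v$, the diagonal term $X^{N_i}$ has weight less than $1$, and all other terms have weight at least $1$. In a row $i\in\cS_v$, all terms have weight greater than $1$, except for the constants $-2C_{ij}(0)$ with odd $C_{ij}(0)$, which have weight $1$. Since $\det R_v\ne0$, the polynomial $\Delta$ has a unique monomial of least weight, and its coefficient has valuation $\#\cS_v$. As $\Delta$ is monic, its Newton polygon gives
\begin{equation}
\label{eq:Newton}
\sum_{\substack{\tau\in\Omega_1\\ \nu(\tau-1)<\mu}}\nu(\tau-1)=\#\cS_v,
\end{equation}
where the eigenvalues are counted with multiplicity.

For the eigenvalues in this sum we have $\nu(\btau-1)=\nu(q-\tau)=\nu(\tau-1)$, because $\mu<1\le\nu(q-1)$. Each $I$-orbit contributes an integer to~\eqref{eq:Newton}, and the involution $\tau\mapsto\btau$ permutes the orbits and preserves their contributions. Since the total is odd, some orbit is mapped to itself.
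\end{proof}

\begin{lemma}
\label{lem:Marked}
For almost all $f\in\cH_n$ there are $\tau\in\Omega_1$ and $\gamma\in I$ with $\gamma\tau=\btau$.
\end{lemma}

\begin{proof}
We verify the conditions of Lemma~\ref{lem:Redei}. By Lemma~\ref{lem:gcd}, almost all $f$ have a factor of odd degree. Fix a large integer $K$, and define $w$ by $2^w\le L/K<2^{w+1}$. We only use the values $w-K\le v\le w$.

By Lemma~\ref{lem:Moments}, for almost all $f$ every $d_i$ with $i\in\cS_{w-K}$ lies in $[L^2,n/L]$. Let $\cD_w$ be the set of multiples of $2^w$ in this interval. For $w-K\le v<w$, let $\cD_v$ be the set of odd multiples of $2^v$ in it. Each $\lambda(\cD_v)$ is at least $K+o(1)$ and is bounded in terms of $K$. By Lemma~\ref{lem:Moments} and the method of moments, the numbers $X_v=X(\cD_v)$ are asymptotically independent Poisson variables with means $\lambda(\cD_v)$.

Condition on the degrees, and on the product $f_0$ of the factors $p_i$ with $i\notin\cS_{w-K}$. We may assume that $f_0\ne1$ and that $\#\cS_{w-K}\le\log L$. Choose the remaining factors one at a time. For a nonconstant squarefree polynomial $A$ of degree at most $n$, the Riemann hypothesis for curves shows that the mean value of $(A/\pi)$ over the monic irreducible $\pi$ of degree $d$ is $O(nq^{-d/2})$. Since $d_i\ge L^2$, the symbols $[f_0/p_i]$ and $[p_j/p_i]$, where $i,j\in\cS_{w-K}$ and $j<i$, are asymptotically uniform and independent. So $R_{w-K}$ is asymptotically uniform among the symmetric matrices of its size.

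Thus, at the cost of $o(1)$, we may assume that the $X_v$ are exactly independent Poisson variables and that the matrix is exactly uniform. With a probability which tends to $1$ as $K\to\infty$, all the $X_v$ are at least $K/2$, and at least $K/4$ of the numbers $\#\cS_v=X_v+\ldots+X_w$ are odd. We fix such values of the $X_v$ and reveal the matrices $R_w,R_{w-1},\ldots,R_{w-K}$ in turn.

The kernel of a uniform symmetric matrix over $\F_2$ has expected size less than $2$. So the probability that one of our matrices has corank greater than $K/2$ is at most $(K+1)2^{1-K/2}$.

Suppose that the matrix revealed before $R_v$ has corank $\kappa\le K/2$ (for $v=w$ it is empty and $\kappa=0$). Splitting off its nondegenerate part, we see that $R_v$ is nonsingular if and only if a matrix
$$
\begin{pmatrix}0&B\\ B^{\mathsf T}&C\end{pmatrix}
$$
is nonsingular, where $B$ is a uniform $\kappa\times X_v$ matrix and $C$ is an independent uniform symmetric matrix. This happens when $B$ has rank $\kappa$ and $C$ is nondegenerate on the kernel of $B$. A uniform symmetric $r\times r$ matrix over $\F_2$ is nonsingular with probability $\prod_{k\le(r+1)/2}(1-2^{1-2k})$, see~\cite{MacW}. So $R_v$ is nonsingular with conditional probability at least
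$$
\prod_{k\ge1}\(1-2^{-k}\)\(1-2^{1-2k}\)>1/10.
$$
Hence the probability that $R_v$ is singular for every $v$ with odd $\#\cS_v$ is at most $(K+1)2^{1-K/2}+(9/10)^{K/4}$. Letting $K\to\infty$, we obtain the result.
\end{proof}

\subsection{Concluding the Proof}

Let $f$ satisfy the conclusions of Lemmas~\ref{lem:Degrees}, \ref{lem:Generic}, \ref{lem:gcd} and~\ref{lem:Marked}, and let $\delta(f)>0$. By Corollary~\ref{cor:Rank}(iii), almost all $f\in\cH_n$ have these properties.

Suppose that $J_f$ is simple over $\F_q$. Then $P_f$ is a power of an irreducible polynomial. Large $\zeta$ exist by~\eqref{eq:Small}, and the eigenvalues in such an $\Omega_\zeta$ are simple (by Lemma~\ref{lem:Local} if $N_\zeta\ge2$). Hence $P_f$ is irreducible, and its Galois group $G$ acts transitively on the $2g$ elements of $\Omega$.

We give $V$ the $G$-invariant inner product for which $e_{\tau_1},\ldots,e_{\tau_g}$ is an orthonormal basis. Let $\Pi$ be the orthogonal projection onto the space of relations $\ker\Theta$. It commutes with $G$.

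Define a graph $\Gamma$ whose vertices are the $g$ pairs $\{\tau,\btau\}$. Two distinct vertices $\{\tau,\btau\}$ and $\{\sigma,\overline\sigma\}$ are adjacent when $\langle\Pi e_\tau,e_\sigma\rangle\ne0$. The group $G$ acts on $\Gamma$ by automorphisms and is transitive on the vertices. So $\Gamma$ is regular, and all its connected components have the same size $b$.

We first show that the degree of $\Gamma$ is at most $M^3$. Let $\tau\in\Omega_1$ be as in Lemma~\ref{lem:Marked}, and let $U\subseteq V_1$ be the representation of $I$ generated by $e_\tau$. Some element of $I$ maps $e_\tau$ to $-e_\tau$, so the trivial representation is not a quotient of $U$.

Assume that $\Pi e_\tau$ has a nonzero component in $V_\zeta$ for some large $\zeta$. Then there is a nonzero $I$-equivariant map $U\to V_\zeta$. By Lemma~\ref{lem:Local}(i), $\zeta$ must be ramified and $\psi_\zeta$ must occur in $U$, and hence in $V_1$. The space $V_1$ is stable under $\Gal(\overline\Q_2/\Q_2)$, and conjugation by a lift of Frobenius takes $\psi_\zeta$ to $\psi_{\zeta^2}$. So all the representations $\psi_{\zeta^{2^k}}$ occur in $V_1$. By~(B1) and Lemma~\ref{lem:Local}(ii), more than $Y$ of them are pairwise non-isomorphic. This is impossible, since $\dim V_1<Y$ by~\eqref{eq:Nzeta}. Thus no neighbour of $\{\tau,\btau\}$ comes from a large $\zeta$, and~\eqref{eq:Small} gives the required bound on the degree.

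Next we show that $b$ divides $n_\rho$ for every prime $\rho>M^3$. Let $\varphi\in G$ be the image of a lift of Frobenius at $2$. Write its order as $\rho^ku$ with $\rho\nmid u$, and put $\gamma=\varphi^u$. Let $\Omega_\zeta$ be nonempty, and let $m$ be the order of $\zeta$. Then $\ord_m2$ divides $\rho^ku$, and $\gamma$ maps $\Omega_\zeta$ onto $\Omega_{\zeta^{2^u}}$.
\begin{itemize}
\item If $\rho\nmid\ord_m2$, then $\gamma$ preserves $\Omega_\zeta$. The order of $\gamma$ is a power of $\rho$ and $\#\Omega_\zeta<Y<\rho$, so $\gamma$ fixes $\Omega_\zeta$ pointwise.
\item If $\rho\mid\ord_m2$, then $\zeta^{2^u}\ne\zeta^{\pm1}$. So $\gamma$ moves every vertex which meets $\Omega_\zeta$.
\end{itemize}
By~\eqref{eq:Nzeta}, $\gamma$ moves exactly $n_\rho$ vertices. If $\gamma$ fixes a vertex, it permutes the neighbours of that vertex. There are fewer than $\rho$ of them, so it fixes each one. Hence the fixed vertices form a union of connected components, and so do the moved ones. Thus $b\mid n_\rho$.

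Lemma~\ref{lem:gcd} now gives $b=1$. So $\Pi$ is diagonal, and by transitivity it is either zero or the identity. As $\delta(f)>0$, it is zero. Therefore $\delta(f)=g$, that is, the angles are linearly independent modulo $1$.

In particular, no ratio of two distinct eigenvalues is a root of unity. So for every $k\ge1$ the numbers $\tau^k$, $\tau\in\Omega$, are $2g$ distinct conjugates, and $J_f$ is simple over $\F_{q^k}$. This concludes the proof.

\section{Comments}

\subsection{Simplicity of the Jacobian}

It is natural to expect that $J_f$ is simple for almost all $f\in\cH_n$. By Theorem~\ref{thm:LinIndep}, this would imply that almost all hyperelliptic curves over $\F_q$ have absolutely simple Jacobians and linearly independent angles. As far as we know, for fixed $q$ simplicity has not been proved even for a positive proportion of $f$. So Theorem~\ref{thm:LinIndep} does not by itself give $\delta(f)=g$ for a positive proportion of curves, and Corollary~\ref{cor:Rank}(ii) is our closest unconditional substitute.

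The constant $1/3$ in Corollary~\ref{cor:Rank}(i) is the limit of the argument used for Theorem~\ref{thm:Rank}. That argument counts, up to $g^{o(1)}$, the whole part of $V$ on which the inertia group at $2$ acts nontrivially. A larger constant requires information about the $I$-invariant part. In Theorem~\ref{thm:LinIndep} this information comes from the transitivity of the Galois group.

\subsection{Possible generalisations}

The proof of Lemma~\ref{lem:Mod4} uses only the Euler product and the reciprocity law. It would be interesting to carry the method over to characters of odd prime order $\ell$ with $\ell\nmid q$, working at the prime $\ell$ instead of $2$.

For even $q$ a different idea is needed. If a curve in characteristic $2$ is ordinary, then exactly one of $\tau$ and $\btau$ is a $2$-adic unit, so the analogue of Lemma~\ref{lem:Marked} is false.

\end{document}
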